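\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{thmprime}{Theorem 2$'$}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\spec}{spec}

\title{Trigonometric series with prime frequencies\\ and a sieve threshold for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a nontrivial trigonometric series whose negative frequencies are prime in absolute value cannot vanish on a set of positive measure. For spectra defined by a general sieve, such uniqueness holds exactly when the sum of $1/p$ over the sieving primes diverges.
\end{abstract}

\section{Introduction}

\noindent 1.1.\quad Two classical theorems forbid a nontrivial trigonometric series
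\begin{equation}\label{eq:series}
\sum_{n=-\infty}^{\infty}c(n)e(nx),\qquad e(x):=e^{2\pi ix},
\end{equation}
to converge to zero on a subset of positive measure of the circle $\T=\mathbb{R}/\Z$. Privalov's theorem does so when there are no negative frequencies, and Zygmund's when the frequencies are lacunary. See \cite{Z59}, \cite{HJ94}, \cite{K98}.

In order to treat convergent series and Fourier series together, let us say that (\ref{eq:series}) \emph{vanishes} on a measurable set $E$ if one of the following holds:
\begin{itemize}
\item[(V1)] its symmetric partial sums tend to zero at every point of $E$;
\item[(V2)] the series $\sum c(n)r^{|n|}e(nx)$ converges absolutely for $r<1$, and its sum, as a function of $re(x)$, has nontangential limit zero at every point of $E$.
\end{itemize}
By Fatou's theorem, the Fourier series of $f\in L^1(\T)$ vanishes on the set $\{f=0\}$, up to a set of measure zero.

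\medskip
\noindent\emph{Definition.} A set $\Lambda\subset\Z$ is a \emph{Privalov spectrum} if every series (\ref{eq:series}) whose negative frequencies belong to $\Lambda$, and which vanishes on a set of positive measure, is trivial.
\medskip

No condition is imposed here on the positive frequencies. The property is not a matter of size. By Arutyunyan's version \cite{A84} of Menshov's correction theorem, every symmetric set which contains arbitrarily long intervals carries the spectrum of a nonzero $L^2$ function vanishing on a set of positive measure; see \cite[\S6]{OU19}. The counting function of such a set may grow as slowly as one wishes.

\medskip
\noindent 1.2.\quad We consider the following problem: \emph{can a nontrivial series with frequencies $\pm p$, $p$ prime, vanish on a set $E$ of positive measure?}

Two cases are easy. If $E$ is an arc, uniqueness is classical and uses only the fact that the primes have density zero \cite{L40}. If $E$ has full measure, one isolates the frequencies $\pm p$ by averaging over the translates by $j/p$. For an arbitrary $E$ the known approach goes through an $L^2$ inequality which is false for the primes (see \S\ref{sub:history}). To the best of our knowledge the answer was unknown, even for $L^2$ functions. We show that it is negative, and in a much stronger form.

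\begin{thm}\label{thm:primes}
For every $k$, the set $\Lambda_k$ of nonzero integers with at most $k$ distinct prime factors is a Privalov spectrum. In particular, if $f\in L^1(\T)$ is not zero and $\widehat f(-n)=0$ for every composite $n>0$, then $f\ne0$ almost everywhere.
\end{thm}

The dual statement belongs to Kolmogorov's problem of predicting a stationary sequence when a part of its past is unknown; see \cite{OU19}. If the spectral density vanishes on a set of positive measure, then the observations at prime distances from the present are not needed.

\begin{cor}
Let $w\in L^1(\T)$ be a nonnegative weight which vanishes on a set of positive measure. Then for every $k$ the system $\{e(nx):n>0,\ n\notin\Lambda_k\}$ is complete in $L^2(w)$.
\end{cor}

Indeed, if $g$ is orthogonal to this system, then Theorem~\ref{thm:primes} applies to $\overline{g}w$.

\medskip
\noindent 1.3.\quad All we need about the distribution of primes is the divergence of $\sum1/p$, and this is the exact condition. By a \emph{sieve} we mean an infinite set $\cP$ of primes together with one residue class $R_p=r_p+p\Z$ for each $p\in\cP$. We say that $\Lambda\subset\Z$ is \emph{finitely sifted} if
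\begin{itemize}
\item[(i)] every class $R_p$ contains only finitely many elements of $\Lambda$;
\item[(ii)] every element of $\Lambda$ lies in at least one class $R_p$.
\end{itemize}
For example, any set of pairwise coprime integers different from $\pm1$ is finitely sifted by the sieve of Eratosthenes, in which $\cP$ is the set of all primes and $R_p=p\Z$.

\begin{thm}\label{thm:unique}
If a sieve satisfies
\begin{equation}\label{eq:div}
\sum_{p\in\cP}\frac1p=\infty,
\end{equation}
then every finitely sifted set is a Privalov spectrum.
\end{thm}

For every other sieve the conclusion fails, even if the positive frequencies are restricted too.

\begin{thm}\label{thm:sharp}
If a sieve satisfies $\sum_{p\in\cP}1/p<\infty$, then for every $\varepsilon>0$ there is a nonzero $f\in L^2(\T)$ whose spectrum is finitely sifted and which vanishes outside a set of measure less than $\varepsilon$.
\end{thm}

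One might expect condition (ii) to be superfluous, since (i) and (\ref{eq:div}) already make $\Lambda$ very thin. However, it cannot be dropped.

\begin{thm}\label{thm:cover}
For every $\varepsilon>0$ there are a set of primes $\cP$ satisfying {\rm(\ref{eq:div})} and a nonzero $f\in L^2(\T)$, vanishing outside a set of measure less than $\varepsilon$, none of whose frequencies is divisible by any $p\in\cP$.
\end{thm}

\section{Preliminaries}

Here we fix notation, introduce the operators used in the proof of uniqueness, and review earlier results.

\subsection{Notation}
All subsets of $\T$ are measurable, $|E|$ is Lebesgue measure, and $\|\cdot\|$ is the $L^2$ norm. The spectrum of a series or a function, denoted by $\spec$, is the set of $n$ for which the $n$th coefficient is not zero. The letter $p$ always stands for a prime.

Let $G_Q=\{a/Q:0\le a<Q\}$ be the subgroup of $\T$ of order $Q$, and put
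\[
M_Qf(x)=\frac1Q\sum_{t\in G_Q}f(x+t).
\]
For every $f\in L^1(\T)$,
\begin{equation}\label{eq:riemann}
\Big\|M_Qf-\int_\T f\Big\|_{L^1}\to0,\qquad Q\to\infty,
\end{equation}
because this holds for trigonometric polynomials and $M_Q$ is a contraction.

We shall often use the fact that if $w$ is bounded and $1/Q$-periodic and $f\in L^2$, then $\spec(wf)\subset\spec f+Q\Z$.

\subsection{Stencils}\label{sub:stencil}
A \emph{stencil} is a finitely supported function $\nu:\T\to\mathbb{C}$. Its \emph{symbol} is
\[
m_\nu(n)=\sum_t\nu(t)e(nt).
\]
A stencil transforms a series $S$ of the form (\ref{eq:series}) into
\[
S_\nu(x)=\sum_t\nu(t)S(x+t)=\sum_nm_\nu(n)c(n)e(nx).
\]
For $E\subset\T$ put $E_\nu=\{x:x+t\in E\text{ whenever }\nu(t)\ne0\}$. We say that $\nu$ \emph{fits} $E$ if $|E_\nu|>0$. Two facts are immediate from the definitions.
\begin{itemize}
\item[(S1)] If $S$ vanishes on $E$, then $S_\nu$ vanishes on $E_\nu$.
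\item[(S2)] If $\nu$ fits $E$ and $\nu'$ fits $E_\nu$, then the convolution $\nu*\nu'$ fits $E$. Its symbol is $m_\nu m_{\nu'}$.
\end{itemize}

\subsection{Uniqueness theorems}\label{sub:history}
We use Privalov's theorem in the following form; see \cite[Chap.~8]{CL66}, or \cite[\S III.D]{K98} for the analytic case.

\medskip
\emph{A meromorphic function in the unit disk which has nontangential limit zero on a set of positive measure is identically zero.}
\medskip

It follows that \emph{every finite set is a Privalov spectrum}. Indeed, if $c(n)=0$ for $n<-N$ and (\ref{eq:series}) vanishes on $E$, then $\sum c(n)z^{n+N}$ is analytic in the disk and has nontangential limit zero on $E$. In case (V1) this is Abel's theorem. In case (V2) it holds because $z^{-j}-\overline z^{\,j}\to0$ as $|z|\to1$.

Zygmund's theorem was extended by Zygmund himself \cite{Z48} to spectra in which each nonzero difference occurs a bounded number of times, and by Mikheev \cite{Mi75} to all $\Lambda(s)$-sets with $s>2$. Nazarov \cite{N93} obtained strong quantitative versions of Zygmund's results. For all these spectra one has
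\begin{equation}\label{eq:strong}
\int_\T|f|^2\le C(E,\Lambda)\int_E|f|^2,\qquad \spec f\subset\Lambda,\quad |E|>0.
\end{equation}
For the primes (\ref{eq:strong}) fails. They contain arbitrarily long arithmetic progressions \cite{GT08}, and the sum of the exponentials along a long progression has nearly all of its $L^2$ mass on a set of small measure. Removing a suitable sequence of these sets from $\T$ leaves a set $E$ of positive measure for which no constant $C$ works.

The arithmetic of the spectrum has been used in neighboring problems. Meyer \cite{Me68} showed that a measure whose negative frequencies are prime in absolute value is absolutely continuous. The idea of separating one frequency from the others by an arithmetic progression, which we use below, comes from his paper. Aleksandrov ruled out pseudocontinuation of power series under conditions of $\Lambda(1)$ type \cite{Al96} and under arithmetic conditions \cite{Al97}. As far as we know, the latter work covers the squares and the primes and concerns continuation across almost the whole circle, but we have not had access to its full text. We return to pseudocontinuation in \S\ref{sub:remarks}.

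\section{Construction of functions with small support}

In this section we prove Theorems~\ref{thm:sharp} and~\ref{thm:cover}. In both we may assume $\varepsilon<1$. Section~\ref{sec:unique} is independent of this one.

\subsection{Convergent sieves}
Fix a sieve, list its primes as $p_1<p_2<\dotsb$, and put $Q_i=p_1\dotsm p_i$. Let $H_i$ be the space of $L^2$ functions whose spectrum misses $R_{p_1},\dots,R_{p_i}$. It is preserved by multiplication by bounded $1/Q_i$-periodic functions.

The next lemma says that one more class can be cleared at the price of a set of measure about $1/p_i$. The second half of its proof is Menshov's usual device of multiplying by a rapidly oscillating function.

\begin{lem}\label{lem:correct}
Let $i\ge2$, $g\in H_{i-1}$, $0<\delta<1$ and $\gamma>0$. There are a trigonometric polynomial $T\in H_i$ with $\spec T\subset\bigcup_{p\in\cP}R_p$ and a function $g'\in H_i$ such that
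\[
\|T\|\le(1+p_i)\delta^{-1/2}\|g\|,\qquad\|g'\|<\gamma,
\]
and $g=T+g'$ outside a set of measure at most $1/p_i+\delta$.
\end{lem}

\begin{proof}
Write $p=p_i$, and let $g_*$ be the part of the Fourier series of $g$ with frequencies in $R_p$. Let $w(x)=p\,\mathbf 1_{[0,1/p)}(Q_{i-1}x)$, the indicator being a function on $\T$. We have $\widehat w(0)=1$, and since $p\nmid Q_{i-1}$, the spectrum of $w$ contains no other multiple of $p$. So the part of $wg_*$ with frequencies in $R_p$ is again $g_*$. Also $wg_*\in H_{i-1}$. Therefore
\[
h:=g-wg_*\in H_i,\qquad\|h\|\le(1+p)\|g\|,
\]
and $h=g$ outside a set of measure $1/p$.

Let $u=1-\delta^{-1}\mathbf 1_{[0,\delta)}$, so that $\widehat u(0)=0$ and $\|u\|\le\delta^{-1/2}$. Choose a Fourier partial sum $h_1$ of $h$ with $\|h-h_1\|<\gamma/2$. Then choose a partial sum $U$ of $u$, of order $J$ say, with $\|h_1\|_\infty\|u-U\|<\gamma/2$. To the pairs $(n,j)$ with $n\in\spec h_1$ and $0<|j|\le J$ assign distinct primes $p(n,j)\in\cP$ larger than $J$ and $p_i$. By the Chinese remainder theorem there is an integer $N>2\deg h_1$ such that
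\[
Q_i\mid N,\qquad n+jN\in R_{p(n,j)}\quad\text{for all these pairs}.
\]
Put
\[
T(x)=h_1(x)U(Nx),\qquad g'(x)=h(x)-h_1(x)+h_1(x)(u-U)(Nx).
\]
Both functions lie in $H_i$, and $\|g'\|<\gamma$. The frequencies of $T$ are among the numbers $n+jN$. These are distinct, so $\|T\|=\|h_1\|\|U\|\le\delta^{-1/2}\|h\|$. Finally $T+g'=h$ wherever $u(Nx)=1$, that is, outside a set of measure $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose $m\ge1$ with $\sum_{i>m}1/p_i<\varepsilon/2$, and an integer $n_0$ which lies in $R_{p_{m+1}}$ but in none of $R_{p_1},\dots,R_{p_m}$. Put
\[
\delta_i=2^{-i-1}\varepsilon,\qquad\gamma_i=2^{-i}\delta_{i+1}^{1/2}/(1+p_{i+1}).
\]
Start from $g_m(x)=e(n_0x)\in H_m$. For $i>m$ apply Lemma~\ref{lem:correct} to $g_{i-1}$, $\delta_i$, $\gamma_i$, and call the resulting functions $T_i$ and $g_i$. Then $\|T_{i+1}\|\le2^{-i}$ for $i>m$, so the series
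\[
f(x)=e(n_0x)-\sum_{i>m}T_i(x)
\]
converges in $L^2$. Outside a set of measure at most $\sum_{i>m}(1/p_i+\delta_i)<\varepsilon$, its partial sums coincide with the functions $g_i$, which tend to zero in $L^2$. So $f=0$ a.e.\ outside this set.

The class $R_{p_j}$ can meet $\spec T_i$ only if $i<j$. This gives condition (i) for $\spec f$, and it also gives $\widehat f(n_0)=1$. Condition (ii) holds by the choice of $n_0$ and by the lemma.
\end{proof}

\subsection{Random sampling}
For Theorem~\ref{thm:cover} we cannot pay $1/p$ for each prime. We clear a whole block of primes by one convolution, whose spread is governed by the convergent series $\sum1/p^2$. The convolution has a long tail of small mass. To confine this tail to a small set we first thin the function at random, as in Maurey's empirical method \cite{P81}.

\begin{lem}\label{lem:sample}
Let $Q$ be a positive even integer, let all frequencies of $f\in L^2$ be coprime to $Q$, and let $\eta>0$. There is $y>Q$ with the following property. For every finite set $\cQ$ of primes larger than $y$ there is $g\in L^2$, with all frequencies coprime to $Q\prod_{p\in\cQ}p$, such that
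\[
\|g-f\|<\eta,\qquad|\{g\ne0\}\setminus\{f\ne0\}|<\eta.
\]
\end{lem}

\begin{proof}
Let $y>Q$ be an integer, to be chosen later. Let $K$ be the number of primes in $\cQ$, let $P$ be their product, and put $F=\{f\ne0\}$. Consider the $2^K$ sums
\[
s=\sum_{p\in\cQ}\pm\frac1{4p}.
\]
For two different choices of signs, the difference $s-s'$ is a nonempty sum of terms $\pm1/(2p)$ with distinct $p\nmid Q$. Hence
\begin{equation}\label{eq:differ}
s-s'\in\frac1{QP}\Z,\qquad s-s'\notin\frac1Q\Z.
\end{equation}
Let $\mu$ be the uniform probability measure on these $2^K$ points. Then
\[
\widehat\mu(n)=\prod_{p\in\cQ}\cos\frac{\pi n}{2p},
\]
which is zero if $n$ is an odd multiple of some $p\in\cQ$. The mean of $s^2$ is $\sum1/(16p^2)<1/y$. Since translation is continuous in $L^2$ and $L^1$, the quantities
\[
a=\int\|f(\cdot-s)-f\|\,d\mu(s),\qquad b=\int|(F+s)\setminus F|\,d\mu(s)
\]
tend to zero as $y\to\infty$, uniformly in $\cQ$.

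Fix $L>12\|f\|^2/\eta^2$, and choose $y$ so that $a<\eta/2$ and $Lb<\eta/3$ for every admissible $\cQ$. Put $\alpha=\min(1,L2^{-K})$. Let $w$ be a random $1/Q$-periodic function, constant on each arc $[j/QP,(j+1)/QP)$. Its $P$ values in a period are independent, and each equals $1/\alpha$ with probability $\alpha$ and $0$ otherwise. Define
\[
g(x)=(\mu*(fw))(x)=2^{-K}\sum_sf(x-s)w(x-s).
\]
The frequencies of $fw$ are coprime to $Q$, and in particular odd. So those of $g$ are coprime to $QP$.

By (\ref{eq:differ}), for fixed $x$ the variables $w(x-s)$ are independent. They have mean $1$ and variance $1/\alpha-1\le2^K/L$. Integrating the variance of $g(x)$ we get
\[
\mathbb{E}\|g-\mu*f\|^2\le\|f\|^2/L<\eta^2/12.
\]
Next, $g(x)\ne0$ is possible only if $x-s\in F$ and $w(x-s)\ne0$ for some $s$. Thus
\[
\mathbb{E}\,|\{g\ne0\}\setminus F|\le\alpha\sum_s|(F+s)\setminus F|\le Lb<\eta/3.
\]
By Markov's inequality, with probability at least $1/3$ we have both $\|g-\mu*f\|<\eta/2$ and $|\{g\ne0\}\setminus F|<\eta$. Since $\|\mu*f-f\|\le a<\eta/2$, the lemma follows.
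\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $f_0=\mathbf 1_I-\mathbf 1_{I+1/2}$, where $I$ is an arc of length $\varepsilon/4$. All frequencies of $f_0$ are odd. Put $\eta_j=2^{-j}\min(\varepsilon,\|f_0\|)/3$. For $j\ge1$ apply Lemma~\ref{lem:sample} to $f_{j-1}$ and $\eta_j$, with $Q$ equal to twice the product of the primes used at the earlier steps. Take the block $\cQ_j$ so large that $\sum_{p\in\cQ_j}1/p\ge1$, and call the resulting function $f_j$.

The $f_j$ converge in $L^2$ to a function $f$ with $\|f-f_0\|<\|f_0\|$, so $f\ne0$. Further, $|\{f\ne0\}|\le\varepsilon/2+\varepsilon/3$. The blocks $\cQ_j$ are disjoint, so their union $\cP$ satisfies (\ref{eq:div}). No frequency of $f$ has a divisor in $\cP$.
\end{proof}

\section{Uniqueness}\label{sec:unique}

\subsection{A general statement}
Theorems~\ref{thm:primes} and~\ref{thm:unique} are cases of one result. Given a sieve, define the \emph{type} of an integer $n$ by
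\[
\tau(n)=\{p\in\cP:n\in R_p\}.
\]
This is a point of the compact metrizable space $2^\cP$ of all subsets of $\cP$, taken with the product topology. Call $\Lambda\subset\Z$ \emph{scattered} if for every nonempty $\Gamma\subset\Lambda$ there are $n_0$ and $q\ge1$ with $\Gamma\cap(n_0+q\Z)=\{n_0\}$.

\begin{thmprime}
Let a sieve satisfy {\rm(\ref{eq:div})}. If $\Lambda$ is scattered and the closure of $\tau(\Lambda)$ in $2^\cP$ is countable, then $\Lambda$ is a Privalov spectrum.
\end{thmprime}

To deduce Theorem~\ref{thm:unique}, let $\Lambda$ be finitely sifted. By (i), $\tau(n)\to\emptyset$ as $|n|\to\infty$ in $\Lambda$, so the closure of $\tau(\Lambda)$ is countable. By (i) and (ii), each $n_0\in\Lambda$ lies in a progression which meets $\Lambda$ in a finite set. A subprogression then meets $\Lambda$ in $n_0$ alone, so $\Lambda$ is scattered.

To deduce Theorem~\ref{thm:primes}, take the sieve of Eratosthenes. The subsets of $\cP$ with at most $k$ elements form a countable closed set which contains $\tau(\Lambda_k)$. Given a nonempty $\Gamma\subset\Lambda_k$, choose $n_0\in\Gamma$ with the largest number of distinct prime factors, and put $q=3n_0^2$. An element of $\Gamma\cap(n_0+q\Z)$ has the form $n_0(1+3n_0j)$. The second factor is coprime to $n_0$, so by maximality it is $\pm1$. Being $1$ modulo $3$, it equals $1$. Hence $\Lambda_k$ is scattered.

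Here is the plan of the proof. We look for a stencil which fits $E$ and kills all negative frequencies but one, after which Privalov's theorem applies. This is a problem of linear algebra on the cosets of a finite group $G_Q$. We first show that among the functions on a coset whose frequencies survive a long sieve, those vanishing on $E$ form a subspace of small relative dimension. That alone does not exclude any particular function. But if the stencil does not exist, then there is a linear relation between roots of unity, and its Galois conjugates span a subspace of fixed relative dimension.

\subsection{Counting dimensions}
Fix $E\subset\T$ with $|E|>0$. For a nonempty $Q$-periodic set $A\subset\Z$, let $V(A,Q)$ be the space of functions on $G_Q$ spanned by the characters $t\mapsto e(nt)$, $n\in A$. Its dimension is the number of residues modulo $Q$ in $A$. For $x\in\T$ put
\[
K(A,Q;x)=\{v\in V(A,Q):v(t)=0\text{ whenever }x+t\in E\}.
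\]
This space depends on $x$ only through the \emph{pattern} $\{t\in G_Q:x+t\in E\}$, which takes finitely many values, each on a measurable set. Define
\[
d(A,Q)=\frac1{\dim V(A,Q)}\int_\T\dim K(A,Q;x)\,dx.
\]
The following lemma shows that each step of the sieve reduces $d$.

\begin{lem}\label{lem:step}
Let $p\nmid Q$, and write $d=d(A,Q)$ and $d'=d(A\setminus p\Z,Qp)$. Then $d'\le d$, and
\begin{equation}\label{eq:step}
d'\le d-\frac{|E|\,d-\varepsilon_p}{p-1},\qquad\text{where }\varepsilon_p=\big\|M_p\mathbf 1_E-|E|\big\|_{L^1}.
\end{equation}
\end{lem}

\begin{proof}
Write $V=V(A,Q)$, $D=\dim V$ and $K(x)=K(A,Q;x)$. Since $G_{Qp}=G_Q\oplus G_p$, a function $v$ on $G_{Qp}$ is a family of functions $v_s(t)=v(t+s)$ on $G_Q$, indexed by $s\in G_p$. By the Chinese remainder theorem, $V(A\setminus p\Z,Qp)$ is the tensor product of $V$ with the space of functions on $G_p$ of zero sum. So it has dimension $(p-1)D$, and it consists of the families with $v_s\in V$ and $\sum_sv_s=0$.

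It follows that $K(A\setminus p\Z,Qp;x)$ is the kernel of the summation map from the direct sum $\bigoplus_{s\in G_p}K(x+s)$ onto the subspace
\[
L(x)=\sum_{s\in G_p}K(x+s)\subset V.
\]
Put $\lambda=D^{-1}\int\dim L(x)\,dx$. Counting dimensions and integrating, we get $(p-1)d'=pd-\lambda$, that is,
\begin{equation}\label{eq:exact}
d'=d-\frac{\lambda-d}{p-1}.
\end{equation}
Since $L(x)\supset K(x)$, we have $\lambda\ge d$ and hence $d'\le d$.

We need a better lower bound for $\lambda$. Give $\mathbb{C}^{G_Q}$ its standard inner product. For a subspace $W$, let $\kappa_W(t)$ be the diagonal entry at $t$ of the orthogonal projection onto $W$. Then $\kappa_W\ge0$, it increases with $W$, and $\sum_t\kappa_W(t)=\dim W$. Also $\kappa_W(t)=0$ if all functions in $W$ vanish at $t$. As $V$ is spanned by characters, $\kappa_V\equiv D/Q$. For $s\in G_p$ we have $K(x+s)\subset L(x)$, and therefore
\[
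\dim K(x+s)\le\sum_{t\in G_Q}\kappa_{L(x)}(t)\big(1-\mathbf 1_E(x+s+t)\big).
\]
Average over $s$ and use $\kappa_{L(x)}\le D/Q$. This gives
\begin{align*}
\frac1p\sum_{s\in G_p}\dim K(x+s)&\le\sum_{t\in G_Q}\kappa_{L(x)}(t)\big(1-M_p\mathbf 1_E(x+t)\big)\\
&\le(1-|E|)\dim L(x)+\frac DQ\sum_{t\in G_Q}\big|M_p\mathbf 1_E(x+t)-|E|\big|.
\end{align*}
After integration in $x$ and division by $D$ we obtain $d\le(1-|E|)\lambda+\varepsilon_p$. Hence
\[
\lambda-d\ge|E|\,\lambda-\varepsilon_p\ge|E|\,d-\varepsilon_p,
\]
and (\ref{eq:step}) follows from (\ref{eq:exact}).
\end{proof}

\begin{lem}\label{lem:decay}
Let $q\ge1$, and let $p_1<p_2<\dotsb$ be primes not dividing $q$, with $\sum1/p_i=\infty$. Let $A_m$ be the set of integers coprime to $p_1\dotsm p_m$. Then
\[
d_m:=d(A_m,\,qp_1\dotsm p_m)\to0.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:step}, the $d_m$ decrease to a limit $d_\infty\ge0$. By (\ref{eq:riemann}), $\varepsilon_{p_m}\to0$. If $d_\infty>0$, then (\ref{eq:step}) gives
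\[
d_{m-1}-d_m\ge\frac{|E|\,d_\infty}{2p_m}
\]
for all large $m$. The left side is summable and the right side is not, a contradiction.
\end{proof}

\subsection{Conjugation}
The next lemma turns one linear relation into many. Galois conjugation is used in a similar way in the theory of tilings of the integers; see for example \cite{CM99}.

\begin{lem}\label{lem:galois}
Let $Q=qP$ with $q$ and $P$ coprime, and let $A$ be the set of integers coprime to $P$. Let $n_0\in A$ and $U=\{n\in A:n\not\equiv n_0\bmod q\}$. Let $X\subset G_Q$, and assume that
\begin{equation}\label{eq:smalldim}
\dim\{v\in V(A,Q):v|_X=0\}<\frac1q\dim V(A,Q).
\end{equation}
Then there is a stencil $\nu$ supported in $X$ with $m_\nu(n_0)=1$ and $m_\nu=0$ on $U$.
\end{lem}

\begin{proof}
Suppose not. By linear duality there is then a relation
\begin{equation}\label{eq:relation}
e(n_0t)=\sum_{n\in U,\ 0\le n<Q}a_ne(nt),\qquad t\in X.
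\end{equation}
This is a linear system for the $a_n$ with coefficients in the field $\mathbb{Q}(\zeta)$, where $\zeta=e(1/Q)$. It has a complex solution, so it has a solution in that field, and we fix one.

Let $n_1\in A\setminus U$. Choose an integer $u$ with $u\equiv1\bmod q$ and $un_0\equiv n_1\bmod P$. Then $u$ is coprime to $Q$, we have $un_0\equiv n_1\bmod Q$, and $uU\subset U$. The field $\mathbb{Q}(\zeta)$ has an automorphism $\phi$ with $\phi(\zeta)=\zeta^u$. Applying it to (\ref{eq:relation}) gives
\[
e(n_1t)=\sum_{n\in U,\ 0\le n<Q}\phi(a_n)e(unt),\qquad t\in X.
\]
Thus the restrictions to $X$ of all functions in $V(A,Q)$ are spanned by the characters with frequencies in $U$. There are $(1-1/q)\dim V(A,Q)$ such characters. So the kernel of the restriction map has dimension at least $q^{-1}\dim V(A,Q)$, contrary to (\ref{eq:smalldim}).
\end{proof}

Together, the last two lemmas produce the stencils we need.

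\begin{lem}\label{lem:separate}
Let $|E|>0$, $n_0\in\Z$ and $q\ge1$. Let $p_1<p_2<\dotsb$ be primes with $\sum1/p_i=\infty$, and let $b_i\not\equiv n_0\bmod p_i$ for all $i$. Then there are an $m$ and a stencil $\nu$ fitting $E$ such that $m_\nu(n_0)=1$, and $m_\nu(n)=0$ whenever
\[
n\not\equiv n_0\bmod q\qquad\text{and}\qquad n\not\equiv b_i\bmod p_i\quad\text{for all }i\le m.
\]
\end{lem}

\begin{proof}
We may discard the finitely many $p_i$ which divide $q$. By Lemma~\ref{lem:decay} choose $m$ with $d_m<1/q$, and put $P=p_1\dotsm p_m$, $Q=qP$ and $A=A_m$. Then
\[
\dim K(A,Q;x)<\frac1q\dim V(A,Q)
\]
on a set of $x$ of positive measure. Some pattern $X\subset G_Q$ occurs on a part of this set which still has positive measure. This $X$ satisfies (\ref{eq:smalldim}), and every stencil supported in $X$ fits $E$.

Choose $b$ with $b\equiv b_i\bmod p_i$ for $i\le m$. Then $n_0-b\in A$. Apply Lemma~\ref{lem:galois} with $n_0-b$ in place of $n_0$, and call the resulting stencil $\nu_0$. The stencil $\nu(t)=\nu_0(t)e(-bt)$ has symbol $m_\nu(n)=m_{\nu_0}(n-b)$, so it has the required properties.
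\end{proof}

\subsection{Proof of Theorem 2$'$}
Fix a sieve satisfying (\ref{eq:div}). Call an integer $n$ \emph{regular} if $\sum_{p\in\cP\setminus\tau(n)}1/p=\infty$. At most one integer is not regular. Indeed, if neither $n$ nor $n'$ is regular, then $\tau(n)\cap\tau(n')$ is infinite, and all its elements divide $n-n'$.

\begin{lem}\label{lem:compact}
Let $n_0$ be regular, let $q\ge1$, and let $C\subset2^\cP$ be countable and compact. For every $E$ of positive measure there is a stencil $\nu$ fitting $E$ such that
\begin{equation}\label{eq:kill}
m_\nu(n_0)=1,\qquad m_\nu(n)=0\quad\text{if }\tau(n)\in C\text{ and }n\not\equiv n_0\bmod q.
\end{equation}
\end{lem}

\begin{proof}
Say that $\nu$ \emph{removes} a set $B\subset2^\cP$ if (\ref{eq:kill}) holds with $B$ in place of $C$. We first claim that for every $\sigma\in2^\cP$ and every $E$ of positive measure, some stencil fitting $E$ removes an open neighborhood of $\sigma$. The neighborhood may depend on $E$.

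If $\sum_{p\in\sigma}1/p=\infty$, let the $p_i$ be the odd primes in $\sigma$, and let $b_i$ be any residue modulo $p_i$ other than $r_{p_i}$ and $n_0$. Otherwise let the $p_i$ be the primes in $\cP\setminus(\sigma\cup\tau(n_0))$, and let $b_i=r_{p_i}$. In this second case $\sum1/p_i=\infty$ because $n_0$ is regular. In both cases Lemma~\ref{lem:separate} applies and gives $m$ and $\nu$. Let $O$ be the set of points of $2^\cP$ which agree with $\sigma$ at $p_1,\dots,p_m$. If $\tau(n)\in O$, then $n\not\equiv b_i\bmod p_i$ for all $i\le m$. So $\nu$ removes $O$, and the claim is proved.

Now call $B$ \emph{removable} if for every $E$ of positive measure it is removed by some stencil fitting $E$. The empty set is removable, and so are subsets of removable sets. By (S2), so are finite unions of removable sets. Let $C^*$ be the set of points of $C$ which have no removable neighborhood in $C$. Then $C^*$ is closed, and every compact subset of $C\setminus C^*$ is removable. It therefore suffices to show that $C^*$ is empty.

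If not, then $C^*$, being countable and compact, has an isolated point $\sigma$. Take a compact neighborhood $W$ of $\sigma$ in $C$ with $W\cap C^*=\{\sigma\}$. Given $E$, the claim provides a stencil $\nu$ which fits $E$ and removes an open set $O\ni\sigma$. The set $W\setminus O$ is compact and misses $C^*$, so it is removed by a stencil $\nu'$ fitting $E_\nu$. By (S2), $\nu*\nu'$ fits $E$ and removes $W$. Thus $W$ is removable, which contradicts $\sigma\in C^*$.
\end{proof}

We can now finish the proof. Suppose that a nontrivial series $S$ vanishes on a set $E$ of positive measure, and that the set $\Gamma$ of its negative frequencies lies in $\Lambda$. Since finite sets are Privalov spectra, $\Gamma$ is infinite. Let $\Gamma'$ be the set of its regular elements, so that $\Gamma\setminus\Gamma'$ has at most one point. As $\Lambda$ is scattered, there are $n_0$ and $q$ with $\Gamma'\cap(n_0+q\Z)=\{n_0\}$. Replacing $q$ by a large multiple, we may assume that $\Gamma\cap(n_0+q\Z)=\{n_0\}$.

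Apply Lemma~\ref{lem:compact} with $C$ equal to the closure of $\tau(\Lambda)$. The series $S_\nu$ has exactly one negative frequency, namely $n_0$, so it is nontrivial. By (S1) it vanishes on the set $E_\nu$, which has positive measure. This is impossible, because $\{n_0\}$ is a Privalov spectrum. \qed

\subsection{Remarks}\label{sub:remarks}

\noindent 1. When all the frequencies are prime in absolute value, no complex analysis is needed. Take the sieve of Eratosthenes, for which every nonzero integer is regular. Given $E$ of positive measure and $n_0=\pm p$, Lemma~\ref{lem:compact} with $q=3p^2$ gives a stencil fitting $E$ such that
\[
\widehat f(n_0)\,e(n_0x)=\sum_t\nu(t)f(x+t)
\]
for all trigonometric polynomials $f$ with such frequencies. For $x\in E_\nu$ the right side involves only values of $f$ on $E$. Hence if a sequence of these polynomials tends to zero in measure on $E$, then each coefficient tends to zero. In particular, uniqueness for series with frequencies $\pm p$ persists for convergence in measure, in any order of summation and along any subsequence of partial sums.

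\medskip
\noindent 2. The same stencils rule out pseudocontinuation across any set of positive measure.

\smallskip
\emph{Let $F(z)=\sum_{n>0,\ n\in\Lambda_k}a(n)z^n$ be analytic in the unit disk, and let $H$ be meromorphic in $\{|z|>1\}\cup\{\infty\}$. If $F$ and $H$ have equal finite nontangential limits on a set $E$ of positive measure, then $F$ is a polynomial.}
\smallskip

Indeed, let $H(z)=O(|z|^N)$ at infinity, and suppose that $F$ has frequencies larger than $N$. Since $\Lambda_k$ is scattered, one of them, $n_0$, is the only frequency of $F$ in some progression $n_0+q\Z$. Lemma~\ref{lem:compact} gives a stencil fitting $E$ with $\sum_t\nu(t)F(e(t)z)=a(n_0)z^{n_0}$. By Privalov's theorem in the exterior of the disk, $\sum_t\nu(t)H(e(t)z)=a(n_0)z^{n_0}$ as well. This contradicts $n_0>N$.

\medskip
\noindent 3. None of the three hypotheses of Theorem~2$'$ can be omitted. Theorem~\ref{thm:sharp} shows this for (\ref{eq:div}). The spectrum constructed there is scattered, so the condition on $\tau(\Lambda)$ is needed too. In Theorem~\ref{thm:cover} all frequencies have the empty type, so it is scatteredness that fails.

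\medskip
\noindent\emph{Question.} Is $\{\pm(a^2+b^2):a,b\in\Z\}$ a Privalov spectrum? This set is defined by local conditions at the primes $p\equiv3\bmod4$, but it is not scattered, and our argument does not apply to it.

\end{document}
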